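\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Rc}{\check{\mathbf{R}}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\UF}{\mathbf{U}_{\rm F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Lx}{\mathsf{L}}
\newcommand{\kp}{\mathsf{k}_+}
\newcommand{\km}{\mathsf{k}_-}

\begin{document}

\begin{center}{\Large\textbf{Floquet Baxterisation from a single exchange}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
The Floquet Baxterisation theorem of Miao, Gritsev and Kurlov provides quantum circuits of every depth $n$ that commute with an inhomogeneous transfer matrix. We prove it in a few lines. The transfer matrix is the trace of a power of $\A\B$, where $\A$ is the Lax matrix of one site and $\B$ is that of the other $n-1$ sites of a unit cell. A layer of the circuit turns $\A\B$ into $\B\A$, and under the trace this is only a translation. The proof uses no second auxiliary space, inverts no R matrix, and does not follow the inhomogeneities through the circuit. It applies to every solution of the Yang--Baxter equation, singular or not. The same exchange also gives the companion theorem for reflecting ends.

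\noindent\rule{\textwidth}{1pt}
\tableofcontents
\noindent\rule{\textwidth}{1pt}

\section{Introduction}

The transfer matrices of solvable vertex models \cite{Baxter} have long served as a source of conservation laws for dynamics in discrete time. The standard example is the brick-wall circuit of Yang--Baxter gates, which arose as a light-cone regularisation of field theories \cite{DdV} and later as an integrable Trotterisation of spin chains \cite{VZP}. Miao, Gritsev and Kurlov \cite{MGK} extended it to circuits of arbitrary depth $n$, whose bricks act on $n$ qudits. Their main theorem, the \emph{Floquet Baxterisation}, says that such a circuit commutes with a transfer matrix whose inhomogeneities have period $n$. Its only hypothesis is the Yang--Baxter equation, and it is natural to look for a proof as economical as this hypothesis.

{\bf Summary of the main results.} We give such a proof in Sec.~\ref{sec:periodic}. The observation behind it is that the circuit never separates the last $n-1$ inhomogeneities of a unit cell from each other. Their Lax matrices can therefore be multiplied into one matrix $\B$, after which only two matrices remain, whatever the depth. The theorem becomes an operator version of $\Tr(AB)^p=\Tr(BA)^p$. The argument also covers singular R matrices, which the statement in \cite{MGK} allows but its proof does not reach.

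The local identity that we use is standard, as is the idea of moving a transfer matrix through gates. The simplest earlier argument known to us is that of Paletta, Duh, Pozsgay and Zadnik \cite{PDPZ}. It rests on the same identity, and our saving over it lies in the step from that identity to the whole circuit.

Sec.~\ref{sec:YB} fixes the notation, and Sec.~\ref{sec:overview} describes the earlier proofs and the ideas that we borrow. For completeness, Sec.~\ref{sec:open} treats reflecting ends. The proof of the main theorem needs only Secs.~\ref{sec:YB} and~\ref{sec:periodic}.

\section{Yang--Baxter integrability}
\label{sec:YB}

Let $\R(u,v)$ be an operator on $\mathbb{C}^N\otimes\mathbb{C}^N$ that obeys the Yang--Baxter equation
\begin{equation}
\R_{a,b}(u,v)\R_{a,c}(u,w)\R_{b,c}(v,w)=\R_{b,c}(v,w)\R_{a,c}(u,w)\R_{a,b}(u,v).
\label{eq:YBE}
\end{equation}
The two-qudit gate is $\Rc=\R\mathbf{P}$, where $\mathbf{P}$ swaps the two factors. Multiplying \eqref{eq:YBE} on the right by $\mathbf{P}_{b,c}$ gives
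\begin{equation}
\R_{a,b}(u,v)\R_{a,c}(u,w)\,\Rc_{b,c}(v,w)=\Rc_{b,c}(v,w)\,\R_{a,b}(u,w)\R_{a,c}(u,v).
\label{eq:RLL}
\end{equation}

We work on a ring of $L=np$ qudits, with site labels read modulo $L$. The translation $\G$ acts on one-site operators by $\G\mathbf{F}_i\G^{-1}=\mathbf{F}_{i+1}$. Products are ordered with the index increasing to the right. Given $u_1,\dots,u_n\in\mathbb{C}$, the inhomogeneous transfer matrix is
\begin{equation}
\T(u)=\Tr_a\prod_{m=1}^{p}\prod_{j=1}^{n}\R_{a,n(m-1)+j}(u,u_j).
\label{eq:T}
\end{equation}

We write the auxiliary space $a$ in the usual matrix form. A sans-serif letter denotes a matrix whose entries are operators on some number of sites. Such matrices are multiplied by placing their sites side by side,
\[
(\X\Y)_{\mu\nu}=\sum_\lambda \X_{\mu\lambda}\otimes\Y_{\lambda\nu},
\]
and $\Tr\X=\sum_\mu\X_{\mu\mu}$. A dot means that every entry is multiplied by an operator on the same sites. Since tensor products of operators multiply factor by factor,
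\begin{equation}
\X\Y\cdot(g\otimes h)=(\X\cdot g)(\Y\cdot h),\qquad
(g\otimes h)\cdot\X\Y=(g\cdot\X)(h\cdot\Y).
\label{eq:mixed}
\end{equation}
If $\X$ lives on $r$ sites and $\Y$ on $L-r$ sites, then
\begin{equation}
\Tr\Y\X=\G^{-r}\,(\Tr\X\Y)\,\G^{r},
\label{eq:cyclic}
\end{equation}
because the conjugation takes $\X_{\mu\nu}\otimes\Y_{\nu\mu}$ to $\Y_{\nu\mu}\otimes\X_{\mu\nu}$.

Fix $u$, and let $\Lx_j$ be $\R(u,u_j)$ written as an $N\times N$ matrix in its first space. Eqs.~\eqref{eq:T} and \eqref{eq:RLL} then read
\begin{equation}
\T(u)=\Tr(\Lx_1\cdots\Lx_n)^p,\qquad
\Lx_1\Lx_j\cdot\Rc(u_1,u_j)=\Rc(u_1,u_j)\cdot\Lx_j\Lx_1 .
\label{eq:local}
\end{equation}

\section{Overview of earlier proofs and related ideas}
\label{sec:overview}

\subsection{Proofs with a second auxiliary space}

For a regular R matrix, the brick-wall circuit can be assembled from special values of $\T(u)$, and one then appeals to $[\T(u),\T(v)]=0$ \cite{DdV,VZP}. The proof in \cite{MGK} adapts this strategy to non-regular R matrices. A layer times a translation is rewritten, by rearranging permutation operators, as the trace of a new monodromy matrix over a second auxiliary space. An RTT relation between the two monodromy matrices is established, and their traces are concluded to commute.

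{\bf Remark.} The last step conjugates by $\R(u,u_1)$. It is valid when this matrix is invertible, and extends to limits of such cases, but an RTT relation alone does not make traces commute. For example, take $N=3$ and $\R(u,v)=E\otimes F(u)$, with $E=\mathrm{diag}(1,0,0)$ and $F(u)=0\oplus(\sigma^z+u\sigma^x)$. Both sides of \eqref{eq:YBE} vanish, since $EF(u)=F(u)E=0$, so the RTT relation between $\T(u)$ and $\T(v)$ holds at the level of monodromy matrices. Yet $\T(u)=F(u)^{\otimes L}$, and $\T(0)$ does not commute with $\T(1)$, because $F(0)F(1)$ and $F(1)F(0)$ are not proportional. Theorem~\ref{thm:PBC} below holds even for such R matrices. That non-invertible R matrices can still produce commuting operators was noted by Korepanov \cite{Korepanov}.

\subsection{Proofs that follow the inhomogeneities}

A more direct method reads \eqref{eq:RLL} as the rule that a gate swaps two neighbouring inhomogeneities. Zadnik et al.\ \cite{ratchets} use it for a brick wall with two unequal spins. Paletta et al.\ \cite{PDPZ} apply it to many geometries, including an example with three inhomogeneities, and it is used again in \cite{Wang}. One colours each wire of the circuit by the inhomogeneity it carries. One then checks that every gate has the arguments prescribed by its colours, and that the colour pattern is restored after a period. Carried out for general $n$, this would also prove Theorem~\ref{thm:PBC}, and it is the closest predecessor of our proof.

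We dispense with the colouring and with both of its global checks. Only one brick is inspected, and no gate across the bond $(L,1)$ has to be treated. The other bricks of the layer are accounted for by a $p$-th power, and the other layers by translation.

\subsection{The exchange mechanism in other settings}

Exchanging two factors under a trace is a familiar device. It underlies the discrete zero-curvature representation of Faddeev and Volkov \cite{FV} and the refactorisation of Lax matrices for Yang--Baxter maps \cite{Veselov}. Hinrichsen \cite{Hinrichsen} built stationary states of exclusion processes with parallel update from two sets of matrices that each half-step exchanges, and Sec.~\ref{sec:open} follows his scheme. Merging several sites into one is the elementary part of fusion \cite{KRS}, and was used for circuits in \cite{GP}. Our contribution is to combine these devices so that the depth drops out of the proof.

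\section{Floquet Baxterisation}

The brick of the depth-$n$ circuit is the $n$-qudit gate
\[
\U=\Rc_{1,2}(u_1,u_2)\,\Rc_{2,3}(u_1,u_3)\cdots\Rc_{n-1,n}(u_1,u_n).
\]
The case $n=3$ already shows how it acts. Two applications of \eqref{eq:local} give
\[
\Lx_1\Lx_2\Lx_3\cdot\U
=\Rc_{1,2}(u_1,u_2)\cdot\Lx_2\Lx_1\Lx_3\cdot\Rc_{2,3}(u_1,u_3)
=\U\cdot\Lx_2\Lx_3\Lx_1 ,
\]
so the product $\Lx_2\Lx_3$ passes through the brick intact.

\subsection{Periodic boundary condition}
\label{sec:periodic}

\begin{theorem}[Theorem 1 of \cite{MGK}]
\label{thm:PBC}
Let $\R$ be any solution of \eqref{eq:YBE}, let $L=np$, and let $u_1,\dots,u_n\in\mathbb{C}$. Put
\[
\UF=\V_n\V_{n-1}\cdots\V_1,\qquad
\V_k=\prod_{m=1}^{p}\prod_{j=1}^{n-1}\Rc_{n(m-1)+k+j,\;n(m-1)+k+j+1}(u_1,u_{j+1}).
\]
Then $[\UF,\T(u)]=0$ for all $u\in\mathbb{C}$.
\end{theorem}

\begin{proof}
Put $\A=\Lx_1$ and $\B=\Lx_2\cdots\Lx_n$, so that $\T=\T(u)=\Tr(\A\B)^p$. By \eqref{eq:local}, the successive factors of $\U$ move $\Lx_1$ past $\Lx_2,\dots,\Lx_n$. Hence
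\begin{equation}
\A\B\cdot\U=\U\cdot\B\A .
\label{eq:exchange}
\end{equation}
For the layer $\V=\U^{\otimes p}$, the rules \eqref{eq:mixed} and \eqref{eq:cyclic} now give
\begin{equation}
\T\,\V=\Tr(\A\B\cdot\U)^p=\Tr(\U\cdot\B\A)^p=\V\,\Tr(\B\A)^p=\V\,\G^{-1}\T\G .
\label{eq:layer}
\end{equation}
By its definition, $\V_k=\G^k\V\G^{-k}$. With $\T_k=\G^k\T\G^{-k}$, the translates of \eqref{eq:layer} are $\T_k\V_k=\V_k\T_{k-1}$, and therefore $\T_n\UF=\UF\T_0$. Finally, $\T_n=\T_0=\T$ by \eqref{eq:cyclic} with $\X=\A\B$.
\end{proof}

{\bf Remark.} The proof explains why the depth plays no role. The circuit consists of $n$ layers of an ordinary brick wall whose two kinds of wire have dimensions $N$ and $N^{n-1}$. Moreover, nothing about $\A$, $\B$ and $\U$ is used beyond \eqref{eq:exchange}. The conclusion therefore holds for Lax matrices of any finite size that obey \eqref{eq:local}, such as those with a higher-spin auxiliary space.

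\subsection{Reflecting ends}
\label{sec:open}

The companion theorem of \cite{MGK} concerns an open chain of $L=2p$ sites. It follows from the same exchange, with associativity in place of \eqref{eq:cyclic}. The left end needs a version of Sklyanin's trace computation \cite{Sklyanin}, given in Appendix~\ref{app}, and we claim no simplification of that step.

In this subsection $\R(u,v)=\R(u-v)$, all matrices are meromorphic in the spectral parameter, and $t$ denotes transposition in all spaces. As in \cite{MN}, we assume
\begin{gather}
\R^t_{a,b}(u)=\R_{b,a}(u),\qquad \R_{a,b}(u)\R_{b,a}(-u)=\mathbf{1},
\label{eq:PT}\\
\R^{t_a}_{a,b}(u)\,\mathbf{w}_a\,\R^{t_b}_{a,b}(-u-2\eta)\,\mathbf{w}_a^{-1}=\rho(u)\,\mathbf{1},
\label{eq:cross}
\end{gather}
where $\mathbf{w}=\mathbf{w}^t$ is invertible and $\rho\not\equiv0$ is a scalar function. With $\C=\mathbf{w}_a\R_{a,b}(-u-v-2\eta)\mathbf{w}_a^{-1}$, the boundary Yang--Baxter equations are
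\begin{gather}
\R_{a,b}(u-v)\K_{-,a}(u)\R_{b,a}(u+v)\K_{-,b}(v)=\K_{-,b}(v)\R_{a,b}(u+v)\K_{-,a}(u)\R_{b,a}(u-v),
\label{eq:RE}\\
\K_{+,b}(v)\,\C\,\K_{+,a}(u)\R_{b,a}(v-u)=\R_{a,b}(v-u)\K_{+,a}(u)\,\C^t\,\K_{+,b}(v).
\label{eq:DRE}
\end{gather}
These follow from the hypotheses of \cite{MGK}. Eq.~\eqref{eq:DRE} is the transpose of the equation written there, and the first relation in \eqref{eq:PT} is a consequence of regularity and inversion (Appendix~\ref{app}).

From now on $v=\alpha/2$, and the inhomogeneities are $\xi_i=(-1)^{i+1}v$. The open transfer matrix is
\[
\T^{\rm o}(u)=\Tr_a\big[\R_{a,1}(u-\xi_1)\cdots\R_{a,L}(u-\xi_L)\,\K_{-,a}(u)\,
\R_{L,a}(u+\xi_L)\cdots\R_{1,a}(u+\xi_1)\,\K_{+,a}(u)\big].
\]

\begin{theorem}[Theorem 2 of \cite{MGK}]
\label{thm:OBC}
Let $\tilde\K_{+,c}=\Tr_b[\Rc_{b,c}(\alpha)\K_{+,b}(v)]$, and put
\[
\V^{\rm o}_2=\Rc(\alpha)^{\otimes p},\qquad
\V^{\rm o}_1=\tilde\K_+\otimes\Rc(\alpha)^{\otimes(p-1)}\otimes\K_-(v).
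\]
Then $[\V^{\rm o}_2\V^{\rm o}_1,\T^{\rm o}(u)]=0$ wherever $\T^{\rm o}(u)$ is defined.\footnote{We correct two misprints in the statement in the arXiv version of \cite{MGK}. The gates are printed there with argument $-\alpha$, whereas $\xi_1-\xi_2=\alpha$. Also, $\tilde\K_+$ is printed with $\R$, whereas the proof there uses $\Rc$. The transposes on the gates can be dropped, since \eqref{eq:PT} gives $\Rc^t=\Rc$.}
\end{theorem}

\begin{proof}
Take the $N\times N$ matrices $x$ as the auxiliary space. Let $\A$ and $\B$ be the $N^2\times N^2$ matrices, with entries acting on one site $b$, that represent the linear maps
\[
\A:\ x\mapsto\R_{a,b}(u-v)\,x_a\,\R_{b,a}(u+v),\qquad
\B:\ x\mapsto\R_{a,b}(u+v)\,x_a\,\R_{b,a}(u-v).
\]
Let $\km$ be the column representing $\K_-(u)$, and let $\kp$ be the row representing $x\mapsto\Tr[\K_+(u)x]$. Then $\T^{\rm o}(u)=\kp(\A\B)^p\km$. Writing $\Rc=\Rc(\alpha)$, we have
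\begin{equation}
\A\B\cdot\Rc=\Rc\cdot\B\A,\qquad
\A\km\cdot\K_-(v)=\K_-(v)\cdot\B\km,\qquad
\kp\B\cdot\tilde\K_+=\tilde\K_+\cdot\kp\A .
\label{eq:three}
\end{equation}
For the first relation, use \eqref{eq:RLL} with $w=-v$ on the two factors to the left of $x_a$, and its transpose on the two factors to the right. The second relation is \eqref{eq:RE}. The third is derived in Appendix~\ref{app}. By \eqref{eq:mixed} and \eqref{eq:three},
\begin{align*}
\T^{\rm o}(u)\,\V^{\rm o}_2\V^{\rm o}_1
&=\V^{\rm o}_2\cdot(\kp\B)(\A\B)^{p-1}(\A\km)\cdot\V^{\rm o}_1\\
&=\V^{\rm o}_2\V^{\rm o}_1\cdot(\kp\A)(\B\A)^{p-1}(\B\km)
=\V^{\rm o}_2\V^{\rm o}_1\,\T^{\rm o}(u).\qedhere
\end{align*}
\end{proof}

\section{Conclusion}

We have reduced the Floquet Baxterisation at every depth to the exchange relation \eqref{eq:exchange} and the one-line computation \eqref{eq:layer}. The conservation of $\T(u)$ is thereby separated from the mutual commutativity of the transfer matrices. The former holds for every solution of the Yang--Baxter equation, while the latter can fail for singular ones. It would be interesting to know which singular solutions give circuits with an extensive family of local conserved charges.

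\appendix
\section{The relation at the left end}
\label{app}

We prove the third relation in \eqref{eq:three}. The computation is adapted from \cite{Sklyanin,MN}; see \cite{Vlaar} for the connection between $\K_+$ and $\tilde\K_+$. By continuity we may take $u$ generic. Put $s=u+v$, so that $\rho(s)\neq0$.

Eqs.~\eqref{eq:PT} and \eqref{eq:cross} give $\R^{t_b}_{b,a}(s)\,\C^{t_b}=\rho(s)\mathbf{1}$. A partial transposition under the trace then shows, for all $N\times N$ matrices $f$ and $h$, that
\[
\Tr_{a,b}[\C f_a\R_{b,a}(s)h_b]
=\Tr_{a,b}[\C^{t_b}f_a h_b^t\,\R^{t_b}_{b,a}(s)]
=\rho(s)\Tr f\,\Tr h .
\]
A full transposition gives the same value for $\Tr_{a,b}[\C^t h_b\R_{a,b}(s)f_a]$. By linearity, for operators $F$ on $(a,c)$ and $H$ on $(b,c)$,
\begin{equation}
\begin{split}
\Tr_{a,b}[\C F\,\R_{b,a}(s)H]&=\rho(s)\,(\Tr_aF)(\Tr_bH),\\
\Tr_{a,b}[\C^tH\,\R_{a,b}(s)F]&=\rho(s)\,(\Tr_bH)(\Tr_aF).
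\end{split}
\label{eq:split}
\end{equation}

Fix $x$, and let $Y_\A$ and $Y_\B$ be its images under $\A$ and $\B$, placed on $(a,c)$. The first relation in \eqref{eq:three}, on the sites $b,c$, reads
\begin{equation}
\R_{a,b}(u-v)\,Y_\B\,\R_{b,a}(s)\,\Rc_{b,c}=\Rc_{b,c}\,\R_{a,b}(s)\,Y_\A\,\R_{b,a}(u-v).
\label{eq:bulk}
\end{equation}
Let $Z$ be the common value of the two sides of \eqref{eq:DRE}, and abbreviate $K_a=\K_{+,a}(u)$ and $K_b=\K_{+,b}(v)$. By \eqref{eq:PT},
\[
Z\,\R_{a,b}(u-v)=K_b\C K_a,\qquad \R_{b,a}(u-v)\,Z=K_a\C^tK_b .
\]
Multiply \eqref{eq:bulk} on the left by $Z$ and trace over $a$ and $b$. Operators that act only on $a$ and $b$ can be cycled under this trace, so
\[
\Tr_{a,b}\big[\C\,(K_aY_\B)\,\R_{b,a}(s)\,(\Rc_{b,c}K_b)\big]
=\Tr_{a,b}\big[\C^t(K_b\Rc_{b,c})\,\R_{a,b}(s)\,(Y_\A K_a)\big].
\]
Applying \eqref{eq:split} and dividing by $\rho(s)$ gives $\Tr_a[K_aY_\B]\,\tilde\K_{+,c}=\tilde\K_{+,c}\Tr_a[K_aY_\A]$. Since $x$ is arbitrary, this is the required relation.

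{\bf Remark.} In \cite{MGK} one assumes $\R(0)=\mathbf{P}$ and $\R(y)\R^t(-y)=\mathbf{1}$. These imply \eqref{eq:PT}, as follows. Put $S_{a,b}(y)=\R_{a,b}(y)\R_{b,a}(-y)$. Eq.~\eqref{eq:YBE} with arguments $(y,0,y)$ gives $S_{a,b}(y)=S_{b,c}(-y)$ for all $y$. Thus $S$ acts trivially on each of its two spaces and is a scalar. Comparing with the inversion relation, $\R_{b,a}(y)=\kappa(y)\R^t_{a,b}(y)$ for a meromorphic scalar $\kappa$. Using this identity twice gives $\kappa^2=1$. Since $\kappa(0)=1$, we have $\kappa\equiv1$.

\end{document}
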